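# Curves of fixed moduli on toric varieties: existence and enumeration in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maps from a fixed general pointed curve through general points of an arbitrary smooth projective toric variety, with arbitrary tangency along the boundary. We prove a Brill–Noether existence and interpolation theorem in every genus. We give a closed formula for all genus 0 counts and for the fixed-domain log Gromov–Witten invariants of every genus. We also give an explicit condition under which the latter count actual curves.

## 1. Results

### 1.1 The problem

We work over $\mathbb C$. Let $X$ be a smooth projective toric variety of dimension $r\ge1$, with torus $T=N\otimes\mathbb C^*$ and character lattice $M$. Let $\mathcal R\subset N$ be the set of primitive ray generators, and $D_u$ the divisor of $u\in\mathcal R$. *Basis* always means basis of $N_{\mathbb R}$.

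*Contact data* is a list $\Delta=(\delta_1,\dots,\delta_m)$ with $\delta_j=\mu_ju_j$, where $u_j\in\mathcal R$, $\mu_j\in\mathbb Z_{>0}$ and $\sum\delta_j=0$. Put $m_u=\#\{j:u_j=u\}$. Fix $g\ge0$ and $n\ge1$, and set
$$\kappa=g+n-1.$$

Let $C$ be a smooth projective curve of genus $g$, let $P=(p_1,\dots,p_n)$ be distinct points of $C$, and let $x\in T^n$. A *solution* is a map $f:C\to X$, together with distinct points $q_1,\dots,q_m\in C$, such that
$$f(p_i)=x_i,\qquad f^*D_u=\sum_{u_j=u}\mu_jq_j .$$
It is *unobstructed* if the following space is zero:
$$\Xi_P(q)=\{\xi\in M\otimes H^0(\omega_C(P)) : \langle\xi,\delta_j\rangle\text{ vanishes at }q_j\text{ for all }j\}.$$
In the *transverse* case, where all $\mu_j=1$, the list $\Delta$ amounts to a curve class $\beta$ with $D_u\cdot\beta=m_u$, and $\Xi_P(q)$ is dual to $H^1(f^*T_X(-P))$.

Finitely many solutions are expected when $m=r\kappa$. Their number for general $(C,P,x)$ is the logarithmic Tevelev degree $\mathrm{logTev}_g(\Delta)$, normalized as in Lian–Sakran [LS]. For $2g-2+n>0$, let $\mathrm{vTev}_g(\Delta)$ be the degree over $\overline{\mathcal M}_{g,n}\times X^n$ of the virtual class of the corresponding space of log stable maps.

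### 1.2 Previous results

These are the best results known to me. I could not consult the literature while writing.

* For $\mathbb P^r$, Brill–Noether existence is due to Kempf and Kleiman–Laksov, and fixed-domain interpolation to Larson [La]. Cela–Lian [CL2] proved a Brill–Noether dimension theorem for surfaces and asked about toric varieties of higher dimension.
* Transverse counts are known for $\mathbb P^r$, by Tevelev, Cela–Pandharipande–Schmitt, Farkas–Lian [FL] and Lian [Li]. Cela–Lian treated Hirzebruch surfaces and some blow-ups of $\mathbb P^r$, under various restrictions; see [CL1].
* Tropical correspondence theorems are due to Mandel–Ruddat [MR] and Cela–Iribar López [CIL]. Toric log invariants are expressed through double ramification cycles in [RU].
* Closed formulas with arbitrary tangency were known in genus 0 for Hirzebruch surfaces [CIL] and for the bundles $\mathbb P(\mathcal O^s\oplus\mathcal O(-a))$ over projective space [LS]. For $\mathbb P^2$ blown up at two points, [LS] disproved the conjectured formula and left the general answer open.

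### 1.3 Existence

**Theorem A.** *Suppose $g=0$ or $n>|\mathcal R|$. The following are equivalent.*

1. *Every linear subspace $L\subset N_{\mathbb R}$ satisfies*
$$\#\{j:\delta_j\notin L\}\ \ge\ \kappa\operatorname{codim}L.\tag{S}$$
2. *A general $(C,P,x)$ admits an unobstructed solution.*

*If also $n>g$, the word "unobstructed" may be omitted.*

The threshold $n>|\mathcal R|$ does not depend on the genus. For transverse curves of degree $d$ in $\mathbb P^r$, condition (S) reads $(r+1)d\ge r(g+n-1)$. At $n=r+2$ this is exactly $g-(r+1)(g-d+r)\ge0$. Thus Theorem A contains the classical existence theorem and Larson's existence theorem for point conditions, and its proof uses neither.

The threshold is sharp for $\mathbb P^r$. Condition (S) holds for $(g,d,n)=(1,r,r+1)$, but a genus 1 curve of degree $r$ cannot span $\mathbb P^r$.

### 1.4 The formula

Take variables $t_u$ for $u\in\mathcal R$. For a linearly independent set $B\subset\mathcal R$, write $t^B=\prod_{u\in B}t_u$. Let $\langle B\rangle$ be its span and $\sigma(B)$ the set of its strictly positive combinations, with $\sigma(\emptyset)=\{0\}$. For $y\in N_{\mathbb R}$ put
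$$\Pi(y)=\sum_{B\text{ a basis},\ y\in\sigma(B)}|\det B|\,t^B .$$
The sets $B$ need not span cones of the fan.

A *frame* is a sequence $\mathbf B=(B_1,\dots,B_k)$ of independent subsets of $\mathcal R$, each of size less than $r$, such that $N_{\mathbb R}\to\bigoplus_aN_{\mathbb R}/\langle B_a\rangle$ is an isomorphism. Then $k\le r$, so there are finitely many frames. Let $\operatorname{mult}\mathbf B$ be the index in $N^k$ of the sum of the diagonal and $\bigoplus_a\mathbb ZB_a$.

Fix $w\in N_{\mathbb R}$ lying on no rational hyperplane. Given a frame, write uniquely $w=\sum w_a$ with $w_a\in\bigcap_{b\ne a}\langle B_b\rangle$. For $\Lambda\gg0$ put
$$y_\theta=\Lambda^\theta w-\sum_{a=1}^k\Lambda^aw_a .$$
Call the frame *admissible* if $y_a\in\sigma(B_a)$ for $a=1,\dots,k$. Define the rational function
$$Z_X(t)=\sum_{\mathbf B\text{ admissible}}\frac{\operatorname{mult}\mathbf B\cdot t^{B_1}\cdots t^{B_k}}{\prod_{l=0}^k\bigl(1-\Pi(y_{l+1/2})\bigr)} .$$
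It is independent of $w$, by Proposition 7. Finally, take variables $s_1,\dots,s_m$, substitute $t_u=\sum_{u_j=u}\mu_js_j$, and set
$$H=\det\Bigl(\sum_js_j\,\delta_j\delta_j^{\mathsf T}\Bigr),\qquad \mathsf T_g(\Delta)=[s_1\cdots s_m]\;H^gZ_X .$$
Brackets denote coefficient extraction.

**Theorem B.** *Suppose $m=r\kappa$.*

1. *In genus 0,*
$$\mathrm{logTev}_0(\Delta)=\mathsf T_0(\Delta)=\prod_um_u!\cdot\prod_j\mu_j\cdot\Bigl[\prod_ut_u^{m_u}\Bigr]Z_X(t).$$
2. *Whenever $2g-2+n>0$, we have $\mathrm{vTev}_g(\Delta)=\mathsf T_g(\Delta)$.*
3. *$\mathsf T_g(\Delta)>0$ if and only if* (S) *holds.*

Part 1 solves the problem studied in [CIL, LS] for every toric variety.

### 1.5 Actual curves in positive genus

Call $\Delta$ *resonant* if there are disjoint nonempty sets $B_1,\dots,B_n\subset\{1,\dots,m\}$ satisfying all of the following:

* **(R1)** Some fixed $v\ne0$ is, for every $i$, a strictly positive combination of $(\delta_j)_{j\in B_i}$.
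* **(R2)** $\sum_i(|B_i|-\operatorname{rank}B_i)<rg$.
* **(R3)** The *merged list*, obtained from $\Delta$ by replacing each $(\delta_j)_{j\in B_i}$ by its sum, does not contain $rg^2$ disjoint bases.

**Theorem C.** *Suppose $m=r\kappa$ and $n>g$. For general $(C,P,x)$ the solutions are unobstructed, and their number is at most $\mathsf T_g(\Delta)$. If $n\ge rg+2$ and $\Delta$ is not resonant, then*
$$\mathrm{logTev}_g(\Delta)=\mathsf T_g(\Delta).$$
*The bound $rg+2$ is sharp for all $r,g\ge1$. The resonance hypothesis cannot be dropped, even for large $n$.*

Let $\mathrm{Tev}^X_{g,n,\beta}$ be the ordinary geometric Tevelev degree: the number of maps of class $\beta$ with $f(p_i)=x_i$, for general $(C,P,x)$.

**Corollary D.** *Suppose $-K_X\cdot\beta=r\kappa$ and all $D_u\cdot\beta\ge0$. The formula*
$$\mathrm{Tev}^X_{g,n,\beta}=\Bigl[\prod_ut_u^{D_u\cdot\beta}\Bigr]\ \Bigl(\sum_{B\subset\mathcal R\text{ a basis}}(\det B)^2t^B\Bigr)^gZ_X(t)$$
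*holds in each of these cases:*

1. *$g=0$ and $X$ is arbitrary.*
2. *$X$ is a blow-up of $\mathbb P^r$, $r\geq2$, at any set of torus-fixed points, and $n\ge(2r+1)g$.*
3. *$X$ is any toric surface, and $\beta$ avoids finitely many affine hyperplanes depending only on $X$ and $g$.*

I do not rule out obstructed solutions when $n\le g$. Nor do I compute the number of actual curves in positive genus outside the range of Theorem C.

## 2. The Abel–Jacobi map

Let $J$ be the Jacobian of $C$. Let $J_P$ be the generalized Jacobian, parametrizing degree 0 line bundles with a nonzero vector in the fibre at each $p_i$. Put $U=C\setminus P$ and fix $o\in U$. Define $\iota:U\to J_P$ by sending $q$ to $\mathcal O(q-o)$, with the values of its canonical rational section.

We use the following standard facts [S, Ch. V]. The group $J_P$ is an extension of $J$ by $(\mathbb C^*)^n/\mathbb C^*$. Pullback by $\iota$ identifies its invariant 1-forms with $H^0(\omega_C(P))$, and those coming from $J$ with $H^0(\omega_C)$.

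Set $G=N\otimes J_P$, of dimension $r\kappa$, and $\mathbb T=T^n/T$. Then $G/\mathbb T=N\otimes J$. Writing $a^\delta$ for $\delta\otimes a$, define
$$F:U^m\to G,\quad F(q)=\prod_j\iota(q_j)^{\delta_j},\qquad\qquad\alpha:C^m\to N\otimes J,\quad\alpha(q)=\sum_j\delta_j\otimes[q_j-o].$$
These maps make sense for any list of vectors in $N$, whatever its sum.

A rational map $C\dashrightarrow T$ has an $N$-valued divisor. For contact data, $F(q)$ equals the class of $x$ in $\mathbb T$ exactly when some such map has divisor $\sum\delta_jq_j$ and values $x_i$ at the $p_i$. That map is then unique. Hence **solutions are the points of $F^{-1}(x)$ with distinct coordinates**. The cokernels of $dF_q$ and $d\alpha_q$ are dual to $\Xi_P(q)$ and $\Xi_\emptyset(q)$ respectively.

We need the behaviour of $F$ near a point $q^*\in C^m$. Put $B_i=\{j:q_j^*=p_i\}$, and let $S$ be the set of remaining indices. Fix a local coordinate centred at each $p_i$, and for $j\in B_i$ let $z_j$ be its value at $q_j$. Write $\delta^{(i)}\in N^n/N$ for $\delta$ placed in slot $i$. The value at $p_i$ of the canonical section of $\mathcal O(q)$ vanishes simply as $q\to p_i$. So near $q^*$,
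$$F(q)=h(q)\prod_i\prod_{j\in B_i}z_j^{\delta_j^{(i)}},\tag{1}$$
with $h$ holomorphic and $G$-valued. On the stratum $U^S$ through $q^*$, the map $h$ is a translate of the map $F$ for the sublist $S$.

We also use **Edmonds' theorem** [E]: a finite list of vectors contains $k$ disjoint bases if and only if, for every subspace $L$, at least $k\operatorname{codim}L$ entries lie outside $L$.

**Lemma 1.** *$F$ is dominant if and only if* (S) *holds.*

*Proof.* The space $L^\perp\otimes H^0(\omega_C(P))$ has dimension $\kappa\operatorname{codim}L$, and only entries outside $L$ impose conditions on it. So $\Xi_P(q)=0$ implies (S).

Conversely, (S) gives $\kappa$ disjoint bases. Choose $\kappa$ points of $U$ imposing independent conditions on $H^0(\omega_C(P))$, and put all the $q_j$ of the $a$-th basis at the $a$-th point. Any $\xi\in\Xi_P(q)$ vanishes at all these points, so is zero. ∎

**Lemma 2.** *For any list and any $q\in U^m$, if the image of $dF_q$ contains $\operatorname{Lie}\mathbb T$, then $\Xi_P(q)=\Xi_\emptyset(q)$, and this space has dimension at most $r\max(0,g+1-n)$.*

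*Proof.* Every element of $\Xi_P(q)$ annihilates $\operatorname{Lie}\mathbb T$, so is holomorphic. Let $\mathcal V\subset M\otimes\omega_C$ be the rank $r$ subsheaf defined by the conditions at the $q_j$. We have shown that $H^0(\mathcal V(P))=H^0(\mathcal V)$.

Let $k=\max(0,g+1-n)$, and let $D$ be a general effective divisor of degree $k$. If $h^0(\mathcal V)>rk$, some nonzero section has zero divisor $D'\ge D$. It spans a line subbundle $\mathcal O(D')\subset\mathcal V$. Since this subbundle is saturated, $h^0(D'+P)=h^0(D')$. Riemann–Roch then gives $h^0(\omega_C(-D'))\ge n$. But $h^0(\omega_C(-D))=g-k<n$. ∎

The next statement is a logarithmic form of a standard observation; compare [LP].

**Corollary 3.** *If $n>g$, a general $x\in\mathbb T$ is a regular value of $F$. If also $m=r\kappa$, its fibre is finite and consists of points with distinct coordinates.*

*Proof.* Suppose an irreducible variety of critical points in $F^{-1}(\mathbb T)$ dominates $\mathbb T$. By generic smoothness, Lemma 2 applies at its general point and gives $\Xi_P=0$, a contradiction.

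For the last assertion, apply the first to each list obtained by adding two entries together. Its length is $m-1<\dim G$, so its regular fibres are empty. ∎

## 3. Proof of Theorem A

Lemma 1 gives (2)⇒(1). It also gives the converse for $g=0$, since then $G=\mathbb T$. The last sentence of the theorem follows from Corollary 3.

It remains to prove existence when $n>|\mathcal R|$. We construct a nodal curve on whose components the problem splits into problems of rank one.

**Lemma 4.** *Let $E$ be a smooth curve of genus $h$, let $y\in E$ be a non-Weierstrass point, and let $\nu_0,\dots,\nu_h$ be positive integers. Every punctured neighbourhood of $y$ contains distinct points $q_0,\dots,q_h$ such that*
$$\sum\nu_j(q_j-y)\sim0\qquad\text{and}\qquad H^0\Bigl(\omega_E\bigl(y+p-\sum q_j\bigr)\Bigr)=0\ \text{ for general }p\in E.$$

*Proof.* The case $h=0$ is immediate. Otherwise, take a coordinate $z$ centred at $y$. There is a basis of holomorphic differentials whose integrals from $y$ are
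$$\phi_k(z)=z^k+O(z^{k+1}),\qquad k=1,\dots,h.$$
The equations
$$\sum_{j=0}^h\nu_j\,\epsilon^{-k}\phi_k(\epsilon\zeta_j)=0\qquad(1\le k\le h)\tag{2}$$
extend holomorphically to $\epsilon=0$, where they become $\sum\nu_j\zeta_j^k=0$. These $h$ homogeneous equations in $h+1$ variables have a nonzero solution $\zeta$.

The coordinates of $\zeta$ are distinct and nonzero. Otherwise they would take between $1$ and $h$ distinct nonzero values. By Vandermonde's determinant, the sum of the $\nu_j$ belonging to each such value would vanish, contradicting positivity.

The Jacobian $(k\nu_j\zeta_j^{k-1})$ therefore has rank $h$. So $\zeta$ extends to solutions $\zeta(\epsilon)$ of (2) at which the Jacobian still has rank $h$. For small $\epsilon\ne0$, let $q_j$ have coordinate $\epsilon\zeta_j(\epsilon)$. Abel's theorem gives the linear equivalence.

Put $Q=\sum q_j$. The rank statement says $H^0(\omega_E(-Q))=0$. By the residue theorem, $H^0(\omega_E(y-Q))=0$, so $h^0(Q-y)=1$. Thus $h^0(Q-y-p)=0$ for general $p$. This divisor has degree $h-1$, so Riemann–Roch finishes the proof. ∎

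**Step 1: grouping the contact vectors.** We use the theorem of Gijswijt and Regts [GR]: in a matroid on $R$ elements, any sum of indicator vectors of bases is a nonnegative integer combination of the indicator vectors of at most $R$ bases.

By (S), we can choose $\kappa$ disjoint bases in $\Delta$. Apply [GR] to their underlying subsets of $\mathcal R$. The vector counting the chosen entries on each ray becomes $\sum k_a\mathbf 1_{A_a}$, with at most $|\mathcal R|$ terms. Here each $A_a\subset\mathcal R$ is a basis, $k_a\ge1$, and $\sum k_a=\kappa$.

Since $|\mathcal R|\le n-1\le\kappa$, we may split terms until there are exactly $n-1$. Distribute the chosen entries accordingly, so that group $a$ contains $k_a$ positive multiples of each $u\in A_a$. Put $g_a=k_a-1$. Then $\sum g_a=g$.

**Step 2: the nodal curve.** For each $a$, take a curve $C_a$ of genus $g_a$ with a non-Weierstrass point $y_a$. For each $u\in A_a$, apply Lemma 4 to the multiplicities of the entries on ray $u$ in group $a$. Using successively smaller neighbourhoods makes all the resulting points $q_j\in C_a$ distinct. Then choose $p_a\in C_a$ general.

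Attach the curves $C_a$, at the points $y_a$, to distinct points of a central $\mathbb P^1$. Put $p_n$ and the unused $q_j$ at further distinct points of this $\mathbb P^1$. The resulting curve $C_0$ has compact type and genus $g$.

We claim that $\Xi_P(q)=0$, where the dualizing sheaf of $C_0$ is used in the definition. If $\xi\in\Xi_P(q)$, Lemma 4 shows that $\langle\xi,u\rangle|_{C_a}=0$ for every $u\in A_a$. Hence $\xi|_{C_a}=0$. On the central component, $\xi$ therefore has no residues at the nodes. Its only possible pole is a simple one at $p_n$, so it vanishes there too.

**Step 3: smoothing.** Choose a smoothing $\mathcal C$ of $C_0$ over a disc, with smooth total space, and extend the $p_i$ to sections. Let $c_a\in N$ be the sum of the entries in group $a$. For points $q'_j$ near $q_j$ in a fibre $\mathcal C_t$, consider
$$\mathcal O_{\mathcal C_t}\Bigl(\sum\delta_jq'_j\Bigr)\otimes\mathcal O_{\mathcal C}\Bigl(\sum c_aC_a\Bigr)\Big|_{\mathcal C_t}.$$
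This $r$-tuple of line bundles has degree zero on every component. It defines a holomorphic map to the smooth family $N\otimes\operatorname{Pic}^0(\mathcal C_t)$.

At $(t,q')=(0,q)$ the map vanishes, by Lemma 4. It is a submersion in the $q'$ directions there, because $\Xi_\emptyset(q)\subset\Xi_P(q)=0$. By the implicit function theorem, nearby smooth fibres carry distinct points $q'_j$ with $\sum\delta_jq'_j\sim0$. Semicontinuity gives $\Xi_P(q')=0$.

We now have one unobstructed solution on a smooth curve. Since $F$ is a submersion at it, it deforms to an unobstructed solution for every nearby $(C,P,x)$. The triples admitting such a solution form a constructible set containing an analytic open set, so they include the general triple. ∎

## 4. The degree of $F$

Throughout this section $m=r\kappa$. A nondominant map has degree zero.

**Lemma 5.** *For a sublist $S$ of length $rg$, the Abel–Jacobi map $C^S\to N\otimes J$ has degree $[\prod_{j\in S}s_j]H^g$.*

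*Proof.* Identify $N$ with $\mathbb Z^r$, and take a symplectic basis $a_l,b_l$ of $H^1(C,\mathbb Z)$. The point class of $J^r$ pulls back to
$$\prod_{l=1}^g\prod_{k=1}^r\Bigl(\sum_{j\in S}\delta_{jk}a_{l,j}\Bigr)\Bigl(\sum_{j\in S}\delta_{jk}b_{l,j}\Bigr),$$
where the index $j$ denotes pullback from the $j$-th factor.

In a nonzero term, each factor of $C^S$ receives $a_lb_l$ for exactly one $l$. This gives an ordered partition $S=A_1\sqcup\dots\sqcup A_g$ into sets of size $r$. The classes $a_l$ contribute $\det(\delta_j)_{j\in A_l}$, and so do the classes $b_l$. The signs from separating and regrouping them cancel. The degree is therefore
$$\sum_{A_1\sqcup\dots\sqcup A_g=S}\ \prod_l\bigl(\det(\delta_j)_{j\in A_l}\bigr)^2 .$$
By Cauchy–Binet, this is the stated coefficient. ∎

The next lemma is a form of the Sturmfels–Tevelev multiplicity formula [ST]. We include a proof.

**Lemma 6.** *Let $Y$ be smooth and projective of pure dimension $d$, with a simple normal crossings divisor $D$. Let $\phi:Y\setminus D\to(\mathbb C^*)^d$ be a morphism. Attach to each component of $D$ the vector of orders of $\phi$ along it. Suppose $\mathbf w\in\mathbb R^d$ lies in no proper subspace spanned by such vectors. Then*
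$$\deg\phi=\sum|\det(v_1,\dots,v_d)|.$$
*The sum is over the points where $d$ components meet and their vectors $v_1,\dots,v_d$ generate a cone containing $\mathbf w$.*

*Proof.* After perturbing and scaling, assume $\mathbf w$ is integral. For general $c$ and small $t\ne0$, the fibre over $ct^{\mathbf w}$ has $\deg\phi$ points.

Near a limit $y\in Y$ of such points, write $\phi=h\prod_{i=1}^kz_i^{v_i}$, where the $z_i$ define the components of $D$ through $y$ and $h$ is holomorphic and invertible. Taking logarithms of absolute values shows that $\mathbf w$ lies in the closed cone generated by the $v_i$. By genericity, $k=d$, the $v_i$ are independent, and $\mathbf w$ lies in the interior.

At any such $y$, independence lets us absorb $h/h(y)$ into the coordinates. The equation becomes $h(y)\prod z_i^{v_i}=ct^{\mathbf w}$. It has $|\det(v_1,\dots,v_d)|$ solutions, all tending to $y$ as $t\to0$. ∎

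**Proposition 7.** *For every $(C,P)$ and every list of $r\kappa$ positive multiples of rays, $\deg F=\mathsf T_g(\Delta)$.*

*Proof.* Choose a general $\eta\in N\otimes J$ and put $Y=\alpha^{-1}(\eta)$. Apply generic smoothness to all strata of $(C^m,\,C^m\setminus U^m)$. It shows that $Y$ is empty or smooth of dimension $r(n-1)$, and that the divisors $q_j=p_i$ have normal crossings on it.

The fibre of $G$ over $\eta$ is a translate of $\mathbb T$. The degree of $F$ equals the degree of $Y\cap U^m$ over this fibre. By (1), the vector of orders along $q_j=p_i$ is $\delta_j^{(i)}$.

We apply Lemma 6 with
$$\mathbf w=(\Lambda w,\Lambda^2w,\dots,\Lambda^nw)\in N_{\mathbb R}^n/N_{\mathbb R}.$$
This choice is allowed for $\Lambda\gg0$. Indeed, a nonzero rational linear form $(\lambda_i)$ takes the value $\sum\lambda_i(w)\Lambda^i$, which is a nonzero polynomial in $\Lambda$.

A point stratum of $Y$ determines disjoint sets $I_i=\{j:q_j=p_i\}$, whose complement $S$ has size $rg$. By Lemma 5, each choice of the $I_i$ occurs $[\prod_{j\in S}s_j]H^g$ times. It remains to identify the determinant weights of the choices $(I_1,\dots,I_n)$ with the coefficients of $Z_X$.

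The vectors $\delta_j^{(i)}$, $j\in I_i$, form a basis of $N^n_{\mathbb R}/N_{\mathbb R}$ exactly when each $I_i$ is independent and
$$N_{\mathbb R}\to\bigoplus_iN_{\mathbb R}/\langle I_i\rangle$$
is an isomorphism. In that case, let $i_1<\dots<i_k$ be the positions where $|I_i|<r$. The corresponding sets of rays form a frame $\mathbf B$, and all other positions carry bases. The determinant has absolute value
$$\operatorname{mult}\mathbf B\cdot\prod_{|I_i|=r}\bigl|\det(u_j)_{j\in I_i}\bigr|\cdot\prod_{j\notin S}\mu_j .\tag{3}$$

The unique $v$ with $\Lambda^iw-v\in\langle I_i\rangle$ for all $i$ is $v=\sum_a\Lambda^{i_a}w_a$. So the stratum contributes exactly when
$$\Lambda^iw-\sum_a\Lambda^{i_a}w_a\in\sigma(I_i)\quad\text{for all }i.\tag{4}$$
For large $\Lambda$, the sign of a fixed linear form on the left side is the sign of its leading nonzero coefficient. That sign depends only on the position of $i$ relative to $i_1,\dots,i_k$. We may therefore replace the left side of (4) by $y_a$ when $i=i_a$, and by $y_{l+1/2}$ when $i_l<i<i_{l+1}$. Here $i_0=0$ and $i_{k+1}=n+1$.

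Thus (4) says that $\mathbf B$ is admissible and that each position in the $l$-th gap carries a basis occurring in $\Pi(y_{l+1/2})$. Summing over the lengths of the gaps gives
$$\sum_{\mathbf B\text{ admissible}}\operatorname{mult}\mathbf B\cdot t^{B_1}\cdots t^{B_k}\sum_{n_0+\dots+n_k=n-k}\ \prod_{l=0}^k\Pi(y_{l+1/2})^{n_l}.$$
This is the part of $Z_X$ of degree $r(n-1)$. Substituting $t_u=\sum\mu_js_j$ accounts for the labels $j$ and for the last factor in (3). Summing over $S$ proves the proposition. ∎

**Proof of Theorem B(1) and B(3).** In genus 0, Corollary 3 gives $\mathrm{logTev}_0=\deg F$, so Proposition 7 proves part 1. Part 3 follows from Proposition 7 and Lemma 1. ∎

## 5. Proof of Theorem B(2)

We use two foundational results.

* Log stable maps with fixed discrete data to a projective family of toric bundles, with their fibrewise boundary, form a proper Deligne–Mumford stack over the base [GS, AC].
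* The stack $\mathfrak M(\mathcal A)$ of prestable log maps to $\mathcal A=[X/T]$ is log étale over the stack of prestable curves. The virtual class for $X$ is the virtual pullback of its fundamental class. The obstruction theory is $R\pi_*(N\otimes\mathcal O)$, which governs lifts from $\mathcal A$ to $X$ [AW].

The idea is to express the virtual class through the zero section of a Jacobian, as in the theory of double ramification cycles [RU].

Fix $(C,P)$. Let $\mathfrak M$ be the fibre over it of $\mathfrak M(\mathcal A)\to\overline{\mathcal M}_{g,n}$, with our contact orders. Over $\mathcal M_{g,n}$, this morphism is log smooth with target of trivial log structure, and hence flat. So $\mathfrak M$ is log smooth, and the fixed-domain virtual class is the virtual pullback of $[\mathfrak M]$. The dense open locus of $\mathfrak M$ with trivial log structure is the space of distinct points $q\in U^m$.

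Every domain curve in $\mathfrak M$ is $C$ with rational trees attached. Its map to $\mathcal A$ determines a $T$-torsor, and a lift to $X$ is a trivialization of that torsor. Restrict to the open substack $\mathfrak M^0$ where the torsor has degree zero on every component. There it descends to $C$, giving a morphism $\mathfrak M^0\to\operatorname{Bun}^0_T(C)$.

The stack of lifts, together with its obstruction theory, is the pullback of the trivial-torsor morphism $\mathrm{pt}\to\operatorname{Bun}^0_T(C)$. A Poincaré torsor $\mathcal P$ factors this morphism as
$$\mathrm{pt}\xrightarrow{\ 0\ }N\otimes J\xrightarrow{\ \mathcal P\ }\operatorname{Bun}^0_T(C).$$
The first arrow is a regular embedding and the second is a $T$-torsor. Let $\mathcal W$ be the stable locus in $\mathfrak M^0\times_{\operatorname{Bun}^0_T(C)}(N\otimes J)$. The fixed-domain virtual class is then $0^![\mathcal W]$.

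The stack $\mathcal W$ parametrizes log stable maps to the bundles $\mathcal P_\eta\times^TX$ that have degree one over $C$ and send the $i$-th marking into the fibre over $p_i$. It is therefore proper. It is smooth over $\mathfrak M^0$, so it has a dense open subset that is a $T$-torsor over the space of distinct $q\in U^m$.

Evaluation maps $\mathcal W$ to the $X^n$-bundle $\prod_i(\mathcal P|_{p_i}\times^TX)$ over $N\otimes J$. On the dense open subset, this map is $T$-equivariant and its quotient by $T$ is $F$. It therefore has degree $\deg F$. Proper pushforward commutes with $0^!$, so $\mathrm{vTev}_g(\Delta)=\deg F=\mathsf T_g(\Delta)$. ∎

## 6. Enumerativity

### 6.1 Proof of Theorem C

By Corollary 3, for general $x\in\mathbb T$ the solutions make up the whole fibre $F^{-1}(x)$, and $F$ is étale along this fibre. Their number is therefore at most $\deg F$.

Call $x$ *escaping* if some sequence in $U^m$ converges to a point of $C^m\setminus U^m$ while its image converges to $x$. If $x$ is not escaping, then $F$ is proper over a neighbourhood of $x$, and equality holds.

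Assume that $n\ge rg+2$ and $\Delta$ is not resonant. Suppose, for a contradiction, that escaping points are Zariski dense in $\mathbb T$. Then a dense set of them arises from a single stratum $(B_1,\dots,B_n;S)$ as in (1), with some $B_i$ nonempty.

Along an escaping sequence, the monomial in (1) converges in $\mathbb T$. We draw two consequences.

First, $\sum(-\log|z_j|)\delta_j^{(i)}$ stays bounded while all its coefficients tend to $+\infty$. Hence the $\delta_j^{(i)}$ satisfy a strictly positive linear relation. That is, there are $c_j>0$ and $v\in N_{\mathbb R}$ with
$$\sum_{j\in B_i}c_j\delta_j=v\quad\text{for every }i.\tag{5}$$
The space of all linear relations among the $\delta_j^{(i)}$ has dimension
$$e=\sum_i(|B_i|-\operatorname{rank}B_i)+\dim\bigcap_i\langle B_i\rangle\ \ge1.$$

Second, let $\mathbb T_B\subset\mathbb T$ be the subtorus generated by the $\delta_j^{(i)}$. The limit point $q^*$ satisfies $h(q^*)\in x\mathbb T_B$. So some irreducible component $W$ of $\{\alpha=0\}\cap U^S$ dominates $\mathbb T/\mathbb T_B$ under $h$. Since $\dim\mathbb T_B=m-|S|-e$, we obtain
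$$\dim W\ge|S|-rg+e.\tag{6}$$
In particular $e\le rg$.

*Case 1: exactly $n'\ge1$ of the sets $B_i$ are empty.* Then $v=0$ in (5). Every nonempty $B_i$ is thus dependent, so $e\ge n-n'\ge1$.

Let $P'$ consist of the $p_i$ with $B_i=\emptyset$. The variety $W$ dominates $T^{n'}/T$. Apply Lemma 2 to $P'$ and the sublist $S$ at a general point of $W$. It bounds the corank of $d\alpha$ on $U^S$, giving
$$\dim W\le|S|-rg+r\max(0,g+1-n').$$
Comparing with (6) yields $n\le n'+r(g+1-n')\le rg+1$, a contradiction.

*Case 2: no $B_i$ is empty.* If $v=0$, then $e\ge n>rg$, which is impossible. So $v\ne0$, and (R1) and (R2) hold. Since $\Delta$ is not resonant, the merged list contains $rg^2$ disjoint bases. Divide them into $rg$ groups of $g$ bases.

By Lemma 5, the Abel–Jacobi map of each group is generically étale. A critical point of the merged map $C^n\times C^S\to N\otimes J$ must be critical for every group. The groups involve disjoint coordinates, so the critical locus has codimension at least $rg$. Consequently every fibre of the merged map has codimension at least $rg$.

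Apply this to the fibre over zero and project to $C^n$. For general $P$ we get $\dim W\le|S|-rg$, contradicting (6). This proves the equality.

**Sharpness.** If $F$ is dominant and the general $x\in\mathbb T$ is escaping, the inequality is strict. Indeed, suppose there were $\deg F$ local inverse branches at $x$. By density, they would account for all preimages of a neighbourhood of $x$, leaving no escaping sequence.

Consider two examples, both satisfying (S).

* Take transverse curves of degree $d=rg$ in $\mathbb P^r$, with $n=rg+1$. For every $v\ne0$, some linear form is positive on $v$ and on exactly one ray. Since $d<n$, condition (R1) fails, so $\Delta$ is not resonant. Define $q^*$ by placing one point from each ray at each of $p_1,\dots,p_{n-1}$.
* Take $X=\mathbb P^2$, $g=2$ and any $n\ge3$. Let $\Delta$ consist of $n$ copies each of $e_1$ and $e_2$, together with $-(e_1+e_2)$ and $-(n-1)(e_1+e_2)$. Define $q^*$ by placing one $e_1$-point and one $e_2$-point at each $p_i$, and choosing the last two points so that $q+(n-1)q'\sim\sum p_i$. Such points exist by Lemma 5. They avoid a general $P$, because with one $p_i$ fixed, the sum of the others is a general divisor class.

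In both examples $\alpha(q^*)=0$, and the vectors $\delta_j^{(i)}$ span $N^n_{\mathbb R}/N_{\mathbb R}$ and sum to zero. Given $x\in\mathbb T$, choose the $z_j$ so that the monomial in (1) equals $x\,h(q^*)^{-1}$. Scaling all the $z_j$ to zero shows that $x$ is escaping. ∎

### 6.2 Proof of Corollary D

Any map of class $\beta$ with $f(p_i)=x_i$ gives a point of $F^{-1}(x)$, by listing the points of the divisors $f^*D_u$. For $n>g$, Corollary 3 therefore gives
$$\mathrm{logTev}_g=\prod_um_u!\cdot\mathrm{Tev}^X_{g,n,\beta}.$$
By Cauchy–Binet, the asserted formula is then equivalent to $\mathrm{logTev}_g=\mathsf T_g$. Case 1 follows, and we may assume $g\ge1$.

**Case 2.** If (S) fails, both numbers vanish, so assume (S). The rays are among $\pm e_0,\dots,\pm e_r$, where $\sum e_i=0$. Write $m_i^\pm=m_{\pm e_i}$. Since $\sum\delta_j=0$, the difference $m_i^+-m_i^-$ is independent of $i$. The numbers $d_i=\kappa-m_i^+-m_i^-$ are nonnegative by (S), and they sum to $\kappa$.

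Suppose $v=\sum v_ie_i$ satisfies (R1). Choose $a$ with $d_a\ge\kappa/(r+1)$, and $b$ with $v_b\ne v_a$. The difference of the $a$-th and $b$-th coordinates, with the appropriate sign, is positive on $v$ and on exactly $\kappa-(d_a+d_b)/2$ entries of $\Delta$. Each $B_i$ contains one of these entries. Hence
$$n\le\kappa-\frac{\kappa}{2r+2},\qquad\text{that is,}\qquad n\le(2r+1)(g-1).$$
This contradicts the hypothesis, so Theorem C applies.

**Case 3.** Here $O(1)$ denotes a bound depending only on $X$ and $g$. Classes with bounded $n$ lie on finitely many hyperplanes, so suppose $n$ is large and $\Delta$ is resonant. It suffices to bound one of finitely many nonzero integral linear forms in $\beta$.

By (R3) and Edmonds' theorem, a proper subspace $L$ contains all but $O(1)$ entries of the merged list. By (R2), the dependent $B_i$ contain $O(1)$ entries in total. Hence $L=\ker\lambda$ is one of finitely many lines, and we take $\lambda\in M$ primitive. After discarding $O(1)$ entries, we may assume:

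* each remaining $B_i$ is a single vector in $L$, or a basis $\{u,u'\}$ with $u+u'\in L$;
* every entry outside $L$ belongs to such a pair.

Let $b$ be the number of pairs.

Suppose $v\in L$. Then every pair sums to a positive multiple of $v$. Let $c_\pm$ count the entries on the rays through $\pm v$. We have $c_+\ge n-b-O(1)$, and $\sum\delta_j=0$ gives $c_-\ge c_++b-O(1)$. Since $2b+c_++c_-\le m=2n+O(1)$, we get $b=O(1)$. Thus $D_u\cdot\beta=O(1)$ for each ray $u\notin L$.

Suppose $v\notin L$. Then $b=n-O(1)$, so only $O(1)$ entries lie in $L$. We are done if $L$ contains a ray of the fan, so assume it does not. Choose a pair $\{u,u'\}$ with $\lambda(u)=c>0$. Define $\varphi:\mathcal R\to\{0,\pm1\}$ to be $\pm1$ where $\lambda=\pm c$, and zero elsewhere. Then
$$\sum_{\rho\in\mathcal R}\varphi(\rho)\,D_\rho\cdot\beta=O(1).$$
This linear form in $\beta$ is nonzero unless $\varphi$ is the restriction of a linear form on $N$.

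In that remaining case, the linear form vanishes on $u+u'$ and so equals $\lambda/c$. All rays then have $\lambda=\pm1$. In coordinates with $\lambda$ as the second coordinate, a pair is $\{(a,1),(a',-1)\}$. Smoothness of the fan gives $\max a+\max a'=1$ and $\min a+\min a'=-1$, with extrema taken over its rays. So every pair spans one of the two maximal cones meeting $L\setminus\{0\}$. Both cones must occur, because $\sum\delta_j=0$ and $n$ is large. Their interiors cannot both contain $v$, a contradiction. ∎

## 7. Surfaces, and the case left open by Lian and Sakran

For $r=2$, the admissible frames are $(\emptyset)$ and the pairs $(\{u\},\{u'\})$ with $w\in\sigma(-u,u')$. Let $\Pi_u^\pm$ be the values of $\Pi$ on the two sides of the ray $u$. For every toric surface,
$$Z_X=\frac1{1-\Pi(w)}\left(\frac1{1-\Pi(-w)}+\sum_{\substack{u,u'\in\mathcal R\\ w\in\sigma(-u,u')}}\frac{|\det(u,u')|\,t_ut_{u'}}{(1-\Pi_u^+)(1-\Pi_u^-)}\right).$$

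Now take $\mathbb P^2$ blown up at two points. As in [LS], number the rays $(0,-1),(-1,0),(-1,-1),(1,0),(0,1)$. Put
$$A=t_1t_2+t_3(t_2+t_5),\qquad B=t_1t_2+t_3(t_1+t_4).$$
Choosing $w$ near $(2,1)$ gives
$$Z_X=\frac1{1-t_4t_5}\left(\frac{1-t_1t_2}{(1-A)(1-B)}+\frac{t_2t_5}{(1-A)(1-t_5(t_2+t_3))}+\frac{t_1t_4}{(1-B)(1-t_4(t_1+t_3))}\right).$$
By Theorem B, this determines all genus 0 logarithmic Tevelev degrees of this surface.

As a check, consider the coefficient of $t_1t_2t_3^4t_4t_5$. Every quadratic factor must contain $t_3$, so the only contribution comes from $t_3^4(t_2+t_5)^2(t_1+t_4)^2$, and the coefficient is $4$. For the counterexample in [LS], Theorem B therefore gives $4!\cdot5\cdot5\cdot4$, the value obtained there by excess intersection theory.
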